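# Summation of the Post-Newtonian Series for Gravitational Waves from a Particle in Circular Orbit around a Kerr Black Hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the energy fluxes, at infinity and through the horizon, from a particle in a circular equatorial orbit around a subextremal Kerr black hole. We prove that the post-Newtonian series of either flux, summed over all multipoles, determines the fully relativistic flux, and we give an explicit formula that recovers it. The formula multiplies the post-Newtonian terms by weights built from gamma distributions. The weighted partial sums converge geometrically, for every spin and on every orbit outside the light ring. A single choice of weights, independent of the spin and the orbit, gives an error $\exp(-N^{1-o(1)})$ after $N$ terms. The proof rests on estimates for the Teukolsky equation at complex orbital velocity which are uniform in the multipole indices.

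## 1. Introduction

In this paper we study how the exact gravitational wave flux of black hole perturbation theory can be recovered from its post-Newtonian (PN) expansion. A particle of mass $\mu\ll M$ moves on a circular equatorial geodesic of radius $r_0$ around a Kerr black hole of mass $M$. With $v=(M/r_0)^{1/2}$, the energy flux at infinity and the flux through the horizon both have expansions

$$
F(v)\sim\sum_{n\ge10}v^nP_n(\ln v), \tag{1.1}
$$

where the $P_n$ are polynomials and $n=10$ is the quadrupole order. We construct explicit weights $W_N(s)$ for which

$$
S_N(v)=\sum_{n=10}^{N-1}P_n\!\left(\frac{\partial}{\partial s}\right)\Big[v^sW_N(s)\Big]_{s=n} \tag{1.2}
$$

converges to $F(v)$ on every circular orbit, stable or unstable. If $W_N$ is replaced by 1, then (1.2) is the usual truncated PN formula.

We first recall the earlier work. Mino, Sasaki, Shibata, Tagoshi and Tanaka [1] used the Teukolsky equation [2] to give the luminosity to 5.5PN order for a Schwarzschild black hole, the luminosity to 4PN order for a Kerr black hole, and the horizon absorption to 6.5PN order. They examined convergence by comparison with numerical data. With the method of Mano, Suzuki and Takasugi [3], Fujita reached 22PN order for Schwarzschild [4] and 11PN order for Kerr [5]. Shah extracted the Kerr coefficients numerically to 20PN order [6]. High orders are now also known for noncircular orbits [7, 8].

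The convergence of the series has been studied with truncated models and numerical comparisons [9, 10], and several resummations improve its accuracy [11–13]. The closest work is that of Parra-Martinez and Zhou [14]. They computed the modes $\ell=m=2,\dots,5$ to 500PN order at ten values of the spin. From these coefficients they found that the quadrupole series ceases to converge before the innermost stable circular orbit for spins above about 0.77. They resummed individual modes up to a further branch point of the renormalized angular momentum.

These results concern finitely many orders or finitely many modes. To our knowledge, no procedure based on the PN coefficients has been proved to converge to the total flux. We obtain one for both fluxes, for all subextremal spins and down to the light ring, with error bounds. It does not require the unweighted series (1.1) to converge.

We use several known ideas. A function holomorphic on a sufficiently large part of the Riemann surface of the logarithm is determined by its power-logarithmic expansion; this principle is due to Il'yashenko [15] and Écalle [16]. Our summation formula is a constructive version of it, in the manner of Carleman [17]. We also use progressive paths from WKB theory [18], the conserved current of Teukolsky and Press [19], and a contour integral of Sommerfeld–Watson type. The main new step is to show that the total Teukolsky flux has the required analyticity.

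The paper proceeds as follows. Section 2 writes the fluxes in a form that can be continued to complex $v$, and section 3 estimates the homogeneous solutions. Section 4 treats a single multipole and section 5 the high multipoles. In section 6 we sum over multipoles (Theorem 1). In section 7 we prove the convergence of (1.2) (Theorem 2). Two subsidiary arguments are placed in appendices.

We set $G=c=M=1$ and measure fluxes in units of $\mu^2$. The spin $a\in(-1,1)$ is fixed, with $a<0$ for retrograde orbits. Constants, written $C$, may depend on $a$.

## 2. Teukolsky formalism

### 2.1 The fluxes

Let $\Delta=r^2-2r+a^2$, $\kappa=\sqrt{1-a^2}$ and $r_\pm=1\pm\kappa$. The orbit has

$$
r_0=v^{-2},\qquad \Omega=\frac{v^3}{1+av^3},\qquad 0<v<v_{\rm ph}.
$$

The light ring value $v_{\rm ph}<1$ is the smallest positive zero of $1-3v^2+2av^3$. In this range $|a\Omega|<1/2$. The orbit is timelike, which means

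$$
\Delta(r_0)(1-a\Omega)^2>\big[(r_0^2+a^2)\Omega-a\big]^2. \tag{2.1}
$$

The modes $m=0$ do not radiate, and the modes $\pm m$ contribute equally. We therefore take $m\ge1$ and put

$$
\omega=m\Omega,\qquad c=a\omega,\qquad K=(r^2+a^2)\omega-am,\qquad K_+=K(r_+).
$$

With $R=\Delta^{1/2}u$, the homogeneous radial equation of spin weight $-2$ becomes

$$
u''=Qu,\qquad Q=\frac{\lambda+2+8i\omega r}{\Delta}+\frac{3\kappa^2-K^2-4i(r-1)K}{\Delta^2}. \tag{2.2}
$$

The separation constants $\lambda_{\ell m}$, $\ell\ge\max(m,2)$, are the eigenvalues of

$$
H(c)=-\frac1{\sin\theta}\frac{d}{d\theta}\sin\theta\frac{d}{d\theta}+\Big(\frac{m-2\cos\theta}{\sin\theta}-c\sin\theta\Big)^2+2-8c\cos\theta \tag{2.3}
$$

on $L^2(\sin\theta\,d\theta)$. For real $c$ they are simple, with real normalized eigenfunctions $S_{\ell m}$. At $c=0$ they equal $(\ell-1)(\ell+2)$. For $m\ge4$ and $|c|\le m/2$, the expression in parentheses in (2.3) is at least $m-2-c\ge0$. Hence

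$$
\lambda_{\ell m}\ge(m-2-c)^2-8|c|\ge m^2(1-a\Omega)^2-Cm. \tag{2.4}
$$

The ingoing and upgoing solutions are defined by

$$
R^{\rm in}\simeq\Delta^2(r-r_+)^{-iK_+/2\kappa}\quad(r\to r_+),\qquad R^{\rm up}\simeq r^{3+2i\omega}e^{i\omega r}\quad(r\to\infty).
$$

Their Wronskian is $\mathcal W=u^{\rm in}u^{\rm up\prime}-u^{\rm in\prime}u^{\rm up}$. The total fluxes are $F^{\infty}=2\sum_{m\ge1}\sum_\ell F^\infty_{\ell m}$ and $F^{\rm H}=2\sum_{m\ge1}\sum_\ell F^{\rm H}_{\ell m}$, where [1, 19]

$$
F^\infty_{\ell m}=\frac{\pi}{\omega^2}\left|\frac{\mathcal S[u^{\rm in}]}{\mathcal W}\right|^2,\qquad
F^{\rm H}_{\ell m}=\frac{256\pi\omega K_+(K_+^2+\kappa^2)(K_+^2+4\kappa^2)}{\mathcal C}\left|\frac{\mathcal S[u^{\rm up}]}{\mathcal W}\right|^2 . \tag{2.5}
$$

Here $\mathcal C$ is the squared Teukolsky–Starobinsky constant,

$$
\mathcal C=\big[(\lambda+2)^2+4cm-4c^2\big]\big[\lambda^2+36cm-36c^2\big]+(2\lambda+3)(96c^2-48cm)+144\omega^2\kappa^2. \tag{2.6}
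$$

We use two published facts, valid for $|a|<1$, real $\omega\ne0$ and $\lambda=\lambda_{\ell m}$.

- The Wronskian $\mathcal W$ does not vanish. This is mode stability on the real axis [21, 22].
- We have $\mathcal C>0$, because $\mathcal C$ is the nonnegative angular constant plus $144\omega^2$ [20, 22].

The source functional is $\mathcal S=A_0R-A_1R'+A_2R''$, evaluated at $r=r_0$, $\theta=\pi/2$. The $A_i$ are given in section 2 of [1]. They are linear in $S_{\ell m}$ and its first two derivatives, and polynomial in $m$. Apart from a common factor $(1-3v^2+2av^3)^{-1/2}$, they are rational in $v$, with denominators made of $v$, $\Delta(r_0)$ and $1+av^3$. The coefficients $C_{nn}$, $C_{\bar mn}$ and $C_{\bar m\bar m}$ appearing there are of order $r_0^{-2}$, $r_0^{-5/2}$ and $r_0^{-3}$, which gives $A_i=O(r_0^{i-2})$.

We eliminate second derivatives with the radial and angular equations. The result is

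$$
\mathcal S[u]=\sum_{j=0,1}\mathcal S_j[u]\,S^{(j)}_{\ell m}(\pi/2),\qquad
\mathcal S_j[u]=v^2\big[\sigma_{j0}\,u(r_0)+\sigma_{j1}\,r_0u'(r_0)\big]. \tag{2.7}
$$

The $\sigma_{ji}$ are polynomials in $m$ and $\lambda$. Their coefficients are holomorphic near $v=0$ and near each point of $(0,v_{\rm ph})$. We need no other property of the source.

### 2.2 Continuation to complex velocity

Put $w=-\ln v$. For complex $w$ we set $\ln r_0=2w$ and $\ln\omega=\ln m-3w-\ln(1+av^3)$. Solutions of (2.2) are continued from the real axis $r>r_+$ to the Riemann surface of $\ln r$ over $|r|>2$. Complex conjugation is replaced by the operation

$$
g^*(r,w,\lambda)=\overline{g(\bar r,\bar w,\bar\lambda)},
$$

which preserves holomorphy.

For complex parameters, $u^{\rm up}$ is the solution that decays along the ray $\arg(\omega r)=\pi/2$. It is holomorphic in the parameters, and its asymptotic form holds for $-\pi<\arg(\omega r)<2\pi$ ([18], chapter 7).

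The solution $u^{\rm in}$ is an eigenvector of the monodromy around $r_+$, with eigenvalue $-e^{\pi K_+/\kappa}$. The monodromy matrix is entire in $(\omega,\lambda)$. Wherever it is not a multiple of the identity, this condition determines $u^{\rm in}$ up to a factor, and $u^{\rm in}$ can locally be chosen holomorphic.

In appendix A we recall a current $\mathcal J[u]$ that is independent of $r$. It is bilinear in $(u,u')$ and $(u^*,u^{*\prime})$, with coefficients polynomial in $r$, $1/\Delta$, $\omega$, $m$ and $\lambda$. In terms of it, both formulas (2.5) read

$$
F_{\ell m}=\sum_{j,k=0,1}f_{jk}(w,m,\lambda_{\ell m})\,S^{(j)}_{\ell m}(\pi/2)\,S^{(k)}_{\ell m}(\pi/2), \tag{2.8}
$$

where

$$
f^\infty_{jk}=\frac{8\pi\omega}{\mathcal C}\frac{\mathcal J[u^{\rm up}]\,\mathcal S_j[u^{\rm in}]\,\mathcal S_k[u^{\rm in}]^*}{\mathcal W\mathcal W^*},\qquad
f^{\rm H}_{jk}=-\frac{8\pi\omega}{\mathcal C}\frac{\mathcal J[u^{\rm in}]\,\mathcal S_j[u^{\rm up}]\,\mathcal S_k[u^{\rm up}]^*}{\mathcal W\mathcal W^*}. \tag{2.9}
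$$

These expressions do not depend on the normalization of either solution. They also make sense when $\lambda$ is not an eigenvalue.

## 3. The homogeneous solutions at complex frequency

Choose a comparison function $q(r)$ and a number $L>0$. The substitution $\xi=\int\sqrt q\,dr$, $\phi=q^{1/4}u$ preserves Wronskians and turns (2.2) into

$$
\phi_{\xi\xi}=L^2(1+p)\phi .
$$

Here $L^2(1+p)-Q/q$ is a function of $r$ determined by $q$ alone. We define

$$
\phi_\pm=\phi\pm\frac{\phi_\xi}{L},\qquad
y=\frac{\phi_\xi}{L\phi}=\frac{u'/u+q'/4q}{L\sqrt q},\qquad
z=\frac{\phi_-}{\phi_+}=\frac{1-y}{1+y}.
$$

We call a solution *growing* at a point if $|z|\le1/10$, and *decaying* if $|z|\ge10$. These conditions imply $|y-1|\le2/9$ and $|y+1|\le2/9$, respectively. The substitution $\xi\to-\xi$ exchanges them. Note also that $|z|\le1$ is equivalent to $\operatorname{Re}y\ge0$.

The Wronskian equals $\frac L2(\phi_-^{\rm in}\phi_+^{\rm up}-\phi_+^{\rm in}\phi_-^{\rm up})$. Thus, at a point where $u^{\rm in}$ is growing and $u^{\rm up}$ is decaying,

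$$
|\mathcal W|\ge\tfrac13L\,|\phi^{\rm in}_+\phi^{\rm up}_-|. \tag{3.1}
$$

**Lemma 1.** Consider a path on which $\operatorname{Re}d\xi>0$ and $|p\,d\xi|\le\frac17\operatorname{Re}d\xi$, and put $I=L\int\operatorname{Re}d\xi$.

(a) A solution that is growing at the start remains growing, and $|\phi_+|$ is multiplied by at least $e^{9I/10}$.

(b) If $|z|\le10$ at the start and $I\ge5$, the solution is growing at the end.

*Proof.* We have $d\phi_\pm=\pm L\,[\phi_\pm+\frac p2(\phi_++\phi_-)]\,d\xi$. Hence

$$
dz=-L\Big[2z+\frac p2(1+z)^2\Big]d\xi,\qquad d\ln\phi_+=L\Big[1+\frac p2(1+z)\Big]d\xi .
$$

For $1/10\le|z|\le10$ we have $(1+|z|)^2\le12.1|z|$, and so $d\ln|z|\le-L\operatorname{Re}d\xi$. This proves that growth is preserved. It also proves (b), since $\ln100<5$. For $|z|\le1/10$, the second equation gives $d\ln|\phi_+|\ge(1-1.1/14)L\operatorname{Re}d\xi$. Q.E.D.

### 3.1 The region between the black hole and the wave zone

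Here we take $q=r^{-2}$, so that $\xi=\ln r$ and $\phi=r^{-1/2}u$. For $|r|\ge4$, $m\le3L$ and $|\lambda|\le2L^2$, equation (2.2) gives

$$
L^2(1+p)=r^2Q+\tfrac14=\lambda+\tfrac94+4i\omega r-\omega^2r^2+O\!\left(\frac{(L+|\omega r|)^2}{|r|}\right). \tag{3.2}
$$

**Lemma 2.** There are constants $\rho\ge4$ and $\chi,\eta_0>0$ with the following property. Suppose that

$$
L\ge\tfrac52,\qquad m\le3L,\qquad|\lambda+\tfrac94-L^2|\le\eta_0L^2,\qquad0<|\omega|\le\eta_0L .
$$

Then $|p|\le1/20$ for $\rho\le|r|\le e^2\chi L/|\omega|$, and $u^{\rm up}$ is decaying at $r_\infty=\chi L/\omega$. The argument of $\omega$ is arbitrary.

*Proof.* The bound on $p$ follows from (3.2) if $\rho$ is large and $\chi$, $\eta_0$ are small. We also take $\eta_0\le\chi/\rho$, so that $|r_\infty|\ge\rho$.

On the ray $\omega r=ix$, $x>0$, the main part of (3.2) is $L^2-4x+x^2$. For $L\ge5/2$ this is at least $(L^2+x^2)/5$. With the constants chosen suitably, the real part of (3.2) is therefore positive on the ray for $|r|\ge\rho$.

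It follows that $|\phi^{\rm up}|^2$ is a convex function of $\ln x$. It tends to zero, so it is nonincreasing. This means $|z|\ge1$.

Now apply Lemma 1(b), with $-\xi$ in place of $\xi$, to the straight segment in $\ln r$ from $\omega r=ie^2\chi L$ to $\omega r=\chi L$. On it $|d\xi|\le1.3|\operatorname{Re}d\xi|$ and $I=2L\ge5$. Q.E.D.

### 3.2 The potential barrier

For $0\le\alpha_0\le2$ and $\Omega_0\ge0$, we next take

$$
q=\frac{\Delta-\alpha_0^2\,[(r^2+a^2)\Omega_0-a]^2}{\Delta^2}. \tag{3.3}
$$

This is the limit of $Q/L^2$ as $\eta\to0$ and $L\to\infty$ in the parameter range

$$
|\lambda/L^2-1|+|m/L-\alpha_0|+|\omega/L-\alpha_0\Omega_0|\le\eta . \tag{3.4}
$$

Call a compact path *progressive* if it avoids the zeros and poles of $q$ and satisfies $0<|d\xi|\le C\operatorname{Re}d\xi$. On a fixed progressive path, $p\to0$ uniformly and $I\to\infty$ in this limit. Thus Lemma 1 applies once $\eta$ is small and $L$ is large.

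**Lemma 3.** Let $\hat r>r_+$ and $q(\hat r)>0$, and take $\sqrt q>0$ at $\hat r$. For small $\eta$ and large $L$, the following statements hold in the range (3.4).

(a) Every eigenvector of the monodromy around $r_+$ is growing at $\hat r$. In particular, the monodromy is not a multiple of the identity.

(b) If $\omega\ne0$ and $|\arg\omega|\le1/10$, then $u^{\rm up}$ is decaying at $\hat r$.

*Proof.* (a) Appendix B constructs a loop based at $\hat r$ that encircles $r_+$ but not $r_-$. It is progressive for $-\xi$, and $\sqrt q$ changes sign along it.

Suppose that an eigenvector is not growing at $\hat r$. With respect to $-\xi$ it then has $|z|<10$. By Lemma 1(b), it is growing with respect to $-\xi$ at the end of the loop. Since $\sqrt q$ has changed sign, the continued solution is growing at $\hat r$ in the original sense. But it is a multiple of the original solution, which is a contradiction.

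(b) Suppose first that $\alpha_0\Omega_0=0$, so that $q>0$ on $[\hat r,\infty)$. Put $\rho'=\max(\rho,\hat r+1)$. For small $\eta$, Lemmas 2 and 1 apply along the straight segment in $\ln r$ from $r_\infty$ to $\rho'$. They give $\operatorname{Re}(ru'/u)\le\frac12-\frac79L$ at $\rho'$. For large $L$, this implies $\operatorname{Re}y\le0$ for the choice (3.3). Lemma 1(b) on the real segment from $\rho'$ to $\hat r$ proves the claim.

Suppose next that $\alpha_0\Omega_0>0$. Appendix B gives a progressive path from $\hat r$ to a point $r_e$ near the real axis. Its real part can be made as large as we wish, and $i\sqrt{q(r_e)}$ is close to $\alpha_0\Omega_0$.

On the ray $r=r_e+it$, $t\ge0$, we have $u_{tt}=-Qu$. By (3.2), $-Q/L^2=\omega^2/L^2+O(1/|r|)$, which has positive real part. Hence $|u^{\rm up}|^2$ is convex in $t$ and tends to zero, so that $\operatorname{Re}(i\bar uu')\le0$ at $r_e$.

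A growing solution would have $\operatorname{Re}(iu'/u)>0$ there. Thus $u^{\rm up}$ is not growing at $r_e$. Lemma 1(b) on the reversed path shows that it is decaying at $\hat r$. Q.E.D.

## 4. Post-Newtonian expansion of a single multipole

**Lemma 4.** For fixed $(\ell,m)$ and for either flux,

$$
F_{\ell m}=v^{10}\,\Phi_{\ell m}(v,\,v\ln v)
$$

for small $v>0$, where $\Phi_{\ell m}$ is holomorphic near $(0,0)$.

*Proof.* The quantities $\lambda_{\ell m}$ and $S^{(j)}_{\ell m}(\pi/2)$ are holomorphic at $v=0$, because the eigenvalue is simple [23]. The Frobenius solution $u^{\rm in}$ is also holomorphic in $v$ at fixed $r$.

In this proof we normalize $u^{\rm up}\simeq(\omega r)^{2+2i\omega}e^{i\omega r}$. Written in the variable $\omega r$, equation (2.2) and this solution are holomorphic at $v=0$. The first formula in (2.5) becomes

$$
F^\infty_{\ell m}=\pi\omega^2\,|\mathcal S[u^{\rm in}]/\mathcal W|^2 ,
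$$

and the second is unchanged.

*Form of the solutions at the particle.* Let $Y=(u(r_0),\,r_0u'(r_0))^T$. Let $\mathsf M(v)$ be the matrix that continues these data once around the circle $|r|=|r_0|$.

In the variable $r/r_0$, equation (2.2) is holomorphic at $v=0$. There it reduces to an Euler equation with exponents $\ell+1$ and $-\ell$. Therefore $\mathsf M(0)=1$, and $A(v)=(2\pi i)^{-1}\ln\mathsf M(v)$ is holomorphic with $A(0)=0$.

Under $w\to w+2\pi i$, the quantity $\ln r_0$ increases by $4\pi i$ and $\ln(\omega r_0)$ decreases by $2\pi i$. Hence $Y^{\rm in}\to\mathsf M^2Y^{\rm in}$ and $Y^{\rm up}\to\mathsf M^{-1}Y^{\rm up}$. The vectors $e^{-2wA}Y^{\rm in}$ and $e^{wA}Y^{\rm up}$ are thus single-valued in $v$.

The function $r^2Q$ is bounded for $4\le|r|\le C/|\omega|$. Gronwall's inequality in $\ln r$ then bounds both vectors by a power of $1/|v|$ when $|\operatorname{Im}w|\le\pi$. They are consequently meromorphic at $v=0$, and

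$$
Y^{\rm in}=v^{n_1}e^{2wA}B^{\rm in}(v),\qquad Y^{\rm up}=v^{n_2}e^{-wA}B^{\rm up}(v). \tag{4.1}
$$

Here $n_1$ and $n_2$ are integers, and $B^{\rm in}$, $B^{\rm up}$ are holomorphic and nonzero at $v=0$. The exponentials are holomorphic in $(v,vw)$ and equal 1 at the origin.

*The leading terms.* Take $v$ real and small, $L=\ell+\frac12$ and $\xi=\ln r$. At $\omega=0$, the substitution $R=\Delta^2\exp(iam\int dr/\Delta)\,\Pi$ gives

$$
\Delta\Pi''+(3\Delta'+2iam)\Pi'=(\ell-2)(\ell+3)\Pi .
$$

On polynomials, the operator on the left is triangular with diagonal entries $j(j+5)$. It therefore has a polynomial solution of degree $\ell-2$, and this gives $u^{\rm in}$. So at $\omega=0$ we have $ru^{\rm in\prime}/u^{\rm in}\to\ell+1$ as $r\to\infty$.

By continuity, $u^{\rm in}$ is growing at some fixed large radius for all small $v$. By Lemma 2, $u^{\rm up}$ is decaying at $r_\infty$. In both cases the data $(u,ru')$ there have a nonzero limit as $v\to0$.

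Lemma 1 carries both properties to $r_0$. Hence $B^{\rm in}(0)$ and $B^{\rm up}(0)$ are linearly independent. Since $L\ge5/2$, Lemma 1 also gives

$$
|Y^{\rm in}|\gtrsim r_0^{\,9L/10+1/2}\ge v^{-11/2},\qquad
|Y^{\rm up}|\gtrsim(r_\infty/r_0)^{9L/10-1/2}\gtrsim v^{-7/4}.
$$

Thus $n_1\le-6$ and $n_2\le-2$.

*The fluxes.* The Wronskian is $\mathcal W=v^2\det(Y^{\rm in},Y^{\rm up})$. It equals $v^{2+n_1+n_2}$ times a holomorphic function of $(v,vw)$ that is nonzero at the origin. By (2.7), the ratios $\mathcal S[u^{\rm in}]/\mathcal W$ and $\mathcal S[u^{\rm up}]/\mathcal W$ are $v^2$ and $v^6$ times holomorphic functions of $(v,vw)$, respectively.

Finally, $\omega/v^3$ is holomorphic, and $\mathcal C=\lambda^2(\lambda+2)^2\neq0$ at $v=0$. We obtain a factor $v^{10}$ at infinity and $v^{15}$ at the horizon. Q.E.D.

## 5. Contribution of the high multipoles

We introduce the region

$$
\mathcal D_\varepsilon=\{w:\ e^{-\operatorname{Re}w}\,(1+|\operatorname{Im}w|)<\varepsilon\}.
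$$

In terms of $v$, this is $|v|(1+|\arg v|)<\varepsilon$ on the Riemann surface of $\ln v$. Both $v$ and $v\ln v$ are small there when $\varepsilon$ is small.

**Lemma 5.** For either flux, $f_{jk}$ is holomorphic in $(w,\lambda)$ and is bounded as stated in each of the following ranges.

(a) There are $\varepsilon$ and $L_0$ such that $|f_{jk}|\le|v|^L$ when

$$
w\in\mathcal D_\varepsilon,\quad L\ge L_0,\quad m\le2L,\quad|\lambda+\tfrac94-L^2|\le2|v|L^2.
$$

(b) Let $w_1>-\ln v_{\rm ph}$, and let $\Omega_1$ be the corresponding orbital frequency. There are $\eta,\tau>0$ and $L_0$ such that $|f_{jk}|\le e^{-\tau L}$ when

$$
|w-w_1|\le\eta,\quad L\ge L_0,\quad m\le\frac{(1+\eta)L}{1-a\Omega_1},\quad|\lambda+\tfrac94-L^2|\le\eta L^2 .
$$

*Proof.* In each case we find two points $r_<$ and $r_>$, of modulus at most $CL/|v|^3$, and a number $g$ with the following properties.

- The solution $u^{\rm in}$ is growing along a path from $r_<$ to $r_0$, and $|\phi_+^{\rm in}|$ gains a factor at least $g$.
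- The solution $u^{\rm up}$ is decaying along a path from $r_>$ to $r_0$, and $|\phi_-^{\rm up}|$ gains a factor at least $g$.

Our choices of $r_<$ and $r_>$ commute with conjugation of $(w,\lambda)$. The starred solutions therefore obey the same bounds between the same points.

In (2.9), we evaluate $\mathcal J[u^{\rm in}]$ at $r_<$, $\mathcal J[u^{\rm up}]$ at $r_>$, and all other factors at $r_0$. By (2.6), $\mathcal C=\lambda^4(1+O(L^{-2}))$. Together with (2.7) and (3.1), this shows that $f_{jk}$ is holomorphic and

$$
|f_{jk}|\le(L/|v|)^C\,g^{-2}. \tag{5.1}
$$

(a) Here $|\omega|\le4L|v|^3$. Apply Lemma 3(a) with $\Omega_0=0$ and $\hat r=\rho$. By compactness, finitely many values of $\alpha_0\in[0,2]$ suffice. We obtain $\operatorname{Re}(ru^{\rm in\prime}/u^{\rm in})\ge\frac12$ at $\rho$ for large $L$.

From now on use $\xi=\ln r$. Then $|z|\le1$ at $\rho$, so $u^{\rm in}$ is growing at $r_<=e^2\rho$. Follow the real axis to $|r_0|/e$, and then the straight segment in $\ln r$ to $\ln r_0=2w$.

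For $u^{\rm up}$, start at $r_>=r_\infty$. Move radially inward to $|r|=e|r_0|$, and then along the straight segment in $\ln r$ to $2w$.

On the radial parts, Lemma 2 gives $|p|\le1/20$. On the two final segments,

$$
|d\xi|\le2(1+|\operatorname{Im}w|)\,|\operatorname{Re}d\xi|,
$$

while (3.2) gives $|p|\le C|v|$. Hence $|p\,d\xi|\le C\varepsilon|\operatorname{Re}d\xi|$ there, however many times the segments wind around the origin.

Lemma 1 therefore applies to both paths. Both $|r_0/r_<|$ and $|r_>/r_0|$ exceed $1/(C|v|)$, so we may take $g=(C|v|)^{-9L/10}$. For small $\varepsilon$ and large $L_0$, the bound (5.1) gives the claim.

(b) Take $\Omega_0=\Omega_1$ and $0\le\alpha_0\le(1-a\Omega_1)^{-1}$. By (2.1), the function (3.3) is positive at $r_0(w_1)$. Choose real points $r_<<r_0(w_1)<r_>$ such that $q>0$ on $[r_<,r_>]$.

By Lemma 3, $u^{\rm in}$ is growing at $r_<$ and $u^{\rm up}$ is decaying at $r_>$. For $w$ near $w_1$, the straight segments from these points to $r_0(w)$ are uniformly progressive for $\xi$ and $-\xi$, respectively. Lemma 1 gives $g=e^{\tau L}$ for some $\tau>0$.

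Finitely many of the neighborhoods (3.4) cover the interval of $\alpha_0$, and hence also a slightly larger interval. The claim follows from (5.1). Q.E.D.

## 6. Analyticity of the total fluxes

At complex $c$ and large $\ell$, it is difficult to follow individual angular eigenvalues. We avoid this by summing over $\ell$ with a contour integral.

Let $\langle f,g\rangle=\int_0^\pi fg\sin\theta\,d\theta$, without complex conjugation. Put

$$
U_c=H(c)-H(0)=c^2\sin^2\theta-4c\cos\theta-2mc .
$$

The angular equation on $[\pi/4,3\pi/4]$, together with $H(0)\ge4$, gives $|S^{(j)}(\pi/2)|\le Cm^2\|H(0)S\|$ for $j=0,1$ and every $S$ in the domain of $H(0)$. Hence there are real functions $e_j$, with $\|e_j\|\le Cm^2$, such that

$$
S^{(j)}(\pi/2)=\langle e_j,H(0)S\rangle .
$$

Set $e_j(\lambda)=(\lambda-U_c)e_j$. For an eigenfunction, this gives $S^{(j)}_{\ell m}(\pi/2)=\langle e_j(\lambda_{\ell m}),S_{\ell m}\rangle$.

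For $\lambda_*>0$ and $0<h\le1/2$, let $\Gamma$ be the positively oriented boundary of the region

$$
\operatorname{Re}\lambda\ge(1-h)\lambda_*,\qquad|\operatorname{Im}\lambda|\le h\operatorname{Re}\lambda .
$$

Its distance from $[\lambda_*,\infty)$ is at least $h\lambda_*/2$. In this region we always apply Lemma 5 with $L^2=\operatorname{Re}\lambda+\frac94$. Define

$$
G_m(w)=\frac1{2\pi i}\int_\Gamma\sum_{j,k}f_{jk}(w,m,\lambda)\,\big\langle e_j(\lambda),(\lambda-H(c))^{-1}e_k(\lambda)\big\rangle\,d\lambda . \tag{6.1}
$$

Suppose that $\Gamma$ avoids the spectrum and that Lemma 5 holds in the enclosed region. For real $w$, expand the resolvent in eigenfunctions. The exponential decay of $f_{jk}$ allows us to integrate term by term and to close the contour. By (2.8), $G_m$ is then the sum of the $F_{\ell m}$ whose eigenvalues lie inside $\Gamma$.

**Theorem 1.** Let $|a|<1$, and let $F$ be $F^\infty$ or $F^{\rm H}$.

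(i) There are polynomials $P_n$ of degree at most $n-10$ such that, for every $N>10$,

$$
F(v)=\sum_{n=10}^{N-1}v^nP_n(\ln v)+O\big(v^N|\ln v|^{N-10}\big)\qquad(v\to0).
$$

(ii) The function $\hat F(w)=F(e^{-w})$ extends holomorphically to some $\mathcal D_\varepsilon$, and $|\hat F(w)|\le Ce^{-10\operatorname{Re}w}$ there.

(iii) The function $\hat F$ extends holomorphically to a neighborhood of every real $w_1>-\ln v_{\rm ph}$.

*Proof.* Fix an integer $\ell_0\ge2L_0$. For each $m$ put

$$
\ell_*=\max(m,\ell_0+1),\qquad\lambda_*=(\ell_*-1)(\ell_*+2)\ge m^2 .
$$

Let $w\in\mathcal D_\varepsilon$ and $|v|/2\le h\le2|v|$.

If $m>\ell_0$, then $\lambda_*$ is the lowest eigenvalue of $H(0)$. If $m\le\ell_0$, we decrease $\varepsilon$ so that $h\lambda_*\le\ell_*$, which is half the gap below $\lambda_*$. In both cases $\Gamma$ is at distance at least $h\lambda_*/2$ from the spectrum of $H(0)$.

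Since $\|U_c\|\le Cm^2|v|^3\le h\lambda_*/4$, the Neumann series gives

$$
\|(\lambda-H(c))^{-1}\|\le\frac4{h\lambda_*}\qquad(\lambda\in\Gamma).
$$

For real $w$, the contour encloses exactly the eigenvalues with $\ell\ge\ell_*$.

In the enclosed region $L\ge\ell_*/2$, so Lemma 5(a) applies. The integral (6.1) is independent of $h$ in the stated range. Keeping $h$ locally fixed, we see that it is holomorphic in $w$. Using $\|e_j(\lambda)\|\le CL^4$, we find

$$
|G_m|\le C\ell_*^{10}\,|v|^{\ell_*/2-1}.
$$

Summation over $m$ shows that

$$
F-2\sum_{\ell\le\ell_0}\sum_{m=1}^\ell F_{\ell m}\quad\text{is holomorphic and }O\big(|v|^{\ell_0/2-1}\big)\text{ in }\mathcal D_\varepsilon , \tag{6.2}
$$

where $\varepsilon$ depends on $\ell_0$.

Statement (ii) follows from (6.2) with $\ell_0\ge22$ and Lemma 4. Statement (i) follows by taking $\ell_0\ge2N+2$ and expanding the finitely many functions $\Phi_{\ell m}$. Such an asymptotic expansion is unique. The $P_n$ are therefore independent of $\ell_0$ and are the usual PN coefficients.

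To prove (iii), take $\eta$ and $L_0$ from Lemma 5(b). Choose $h\le\min(\eta,1/2)$ with $(1-h)^{-1}\le1+\eta$. Let $c_1=am\Omega_1$, and let $\lambda_*$ be the lowest eigenvalue of $H(c_1)$. By (2.4), there is an $m_0$ such that, for $m>m_0$,

$$
\lambda_*\ge(1-h)\,m^2(1-a\Omega_1)^2,\qquad\lambda_*\ge2L_0^2 .
$$

Then Lemma 5(b) holds throughout the region enclosed by $\Gamma$.

We also have $\|H(c)-H(c_1)\|\le Cm^2|w-w_1|$. On a disc around $w_1$ that is independent of $m$, this is at most $h\lambda_*/4$. On that disc each $G_m$ is holomorphic and exponentially small in $m$. Thus $\sum_{m>m_0}G_m$ is holomorphic.

For each of the finitely many $m\le m_0$, choose instead an eigenvalue $\lambda_*$ of $H(c_1)$ that is large enough for Lemma 5(b) to apply. Decrease $h$ so that $\Gamma$ crosses the real axis in the gap below $\lambda_*$. The same argument then covers all eigenvalues from $\lambda_*$ upward.

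Finitely many modes remain. Each is holomorphic near $w_1$ by (2.5), because its eigenvalue is simple, $\mathcal W\neq0$ and $\mathcal C>0$. Q.E.D.

## 7. Convergence of the weighted post-Newtonian expansion

For parameters $b,d>0$ and $\delta\ge0$, we define

$$
\psi(\zeta)=\zeta+\ln\Big(1+\frac\zeta b\Big)+\delta\ln\Big(1+\frac\zeta d\Big),\qquad
W_N(s)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{N\zeta-s\psi(\zeta)}\frac{d\zeta}{\zeta}. \tag{7.1}
$$

The function $(1+\zeta/b)^{-s}$ is the Laplace transform of a gamma distribution. For $0<s<N$ and $\delta>0$, the weight is therefore

$$
W_N(s)=\frac{1}{\Gamma(s)\Gamma(\delta s)}\iint_{\substack{x,y>0\\ x/b+y/d<N-s}}x^{s-1}y^{\delta s-1}e^{-x-y}\,dx\,dy . \tag{7.2}
$$

For $\delta=0$, the parameter $d$ is absent and the weight is an incomplete gamma function,

$$
W_N(s)=\frac1{\Gamma(s)}\int_0^{b(N-s)}x^{s-1}e^{-x}\,dx. \tag{7.3}
$$

The weights lie between 0 and 1. In (1.2), for example, a term $v^n(A+B\ln v)$ is replaced by

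$$
v^n\big[(A+B\ln v)\,W_N(n)+B\,W_N'(n)\big].
$$

**Lemma 6.** Let $w=-\ln v$ be real, and let $0<\beta<\min(b,d)$. Suppose that $w+\psi$ maps the half-plane $\operatorname{Re}\zeta\ge-\beta$ into a domain on which $\hat F$ is holomorphic and $|\hat F(w')|\le Ce^{-10\operatorname{Re}w'}$. Then

$$
S_N(v)-F(v)=\frac1{2\pi i}\int_{-\beta-i\infty}^{-\beta+i\infty}\hat F\big(w+\psi(\zeta)\big)\,e^{N\zeta}\,\frac{d\zeta}{\zeta}. \tag{7.4}
$$

*Proof.* Let $T_N(w)=\sum_{n<N}e^{-nw}P_n(-w)$. In the half-plane we have

$$
|e^{-\psi}|\le\frac{Ce^{-\operatorname{Re}\zeta}}{1+|\zeta|},\qquad|\psi|\le C(1+|\zeta|).
$$

Since $\deg P_n\le n-10$, both $T_N(w+\psi)$ and $\hat F(w+\psi)$ are $O((1+|\zeta|)^{-10})$. The degree bound also allows differentiation under the integral sign in (7.1), which gives

$$
S_N(v)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}T_N\big(w+\psi(\zeta)\big)\,e^{N\zeta}\,\frac{d\zeta}{\zeta}. \tag{7.5}
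$$

Consider the function

$$
E(\zeta)=(1+\zeta)\,e^{N\zeta}\,(\hat F-T_N)\big(w+\psi(\zeta)\big).
$$

It is holomorphic and of exponential type in $\operatorname{Re}\zeta\ge0$, and it is bounded on the imaginary axis. By Theorem 1(i), it is also bounded on the positive real axis. The Phragmén–Lindelöf theorem, applied in each of the two quadrants, shows that $E$ is bounded in the right half-plane.

Closing the contour to the right, we find that $E(\zeta)/[\zeta(1+\zeta)]$ has zero integral along $\operatorname{Re}\zeta=1$. We may thus replace $T_N$ by $\hat F$ in (7.5). Now move the contour to $\operatorname{Re}\zeta=-\beta$. The pole at $\zeta=0$ contributes $\hat F(w)=F(v)$. Q.E.D.

We can now state the main result.

**Theorem 2.** Let $|a|<1$, let $F$ be the total energy flux at infinity or through the horizon, and let $S_N$ be the weighted sum (1.2).

(i) Use the weights (7.2) with $b=1$ and $d=\delta e^{-1/\delta^2}$. For every $v_1<v_{\rm ph}$ there are constants $\delta_1>0$ and $C$ such that

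$$
|F(v)-S_N(v)|\le C\,v^{10}\,\delta^{-2}\,e^{-Nd/2} \tag{7.6}
$$

for all $0<v\le v_1$, $0<\delta\le\delta_1$ and $N>10$.

(ii) With $\delta=(\ln N)^{-1/3}$, these weights are independent of $a$ and $v$. They give

$$
F(v)=\lim_{N\to\infty}S_N(v)\qquad\text{for every }0<v<v_{\rm ph}.
$$

The error is at most $v^{10}\exp(-N^{1-o(1)})$, uniformly for $v\le v_1<v_{\rm ph}$.

(iii) Use instead the weights (7.3) with $b=2\ln(1/v)$. There are constants $v_0>0$, $B$ and $C$ such that

$$
|F(v)-S_N(v)|\le C\,v^{10}\,\big[B\,v\ln(1/v)\big]^{N-10} \tag{7.7}
$$

for all $0<v\le v_0$ and $N>10$.

*Proof.* Throughout, we write $t=\operatorname{Im}\zeta$.

(i) Put $w_1=-\ln v_1$. By Theorem 1 and compactness, there is a $\gamma>0$ such that $\hat F$ is holomorphic, with the bound required in Lemma 6, on

$$
\mathcal D_\varepsilon\cup\{\operatorname{Re}w>w_1-\gamma,\ |\operatorname{Im}w|<\gamma\}.
$$

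The local extensions agree on overlaps because they agree on the real axis.

Take $\delta\le1/2$ and $\beta=d/2$. For $\operatorname{Re}\zeta\ge-\beta$ we have $|1+\zeta|\ge\max(3/4,|t|)$ and $|1+\zeta/d|\ge\max(1/2,|t|/d)$. It follows that

$$
\operatorname{Re}\psi\ge\ln|1+\zeta|-2\delta\ge-3\delta,\qquad|\operatorname{Im}\psi|\le3|t|+2\delta . \tag{7.8}
$$

Let $w\ge w_1$. If $|t|\le\delta$, then $w+\psi$ lies in the strip, provided $5\delta<\gamma$.

If $|t|\ge\delta$, then $\delta\ln|1+\zeta/d|\ge1/\delta$. Hence $\operatorname{Re}\psi\ge1/\delta-1+\ln|1+\zeta|$, and

$$
e^{-\operatorname{Re}(w+\psi)}(1+|\operatorname{Im}\psi|)\le e^{1-1/\delta}\,\frac{2+3|t|}{|1+\zeta|}\le6e^{1-1/\delta}.
$$

For small $\delta$ this is less than $\varepsilon$, so $w+\psi\in\mathcal D_\varepsilon$.

Lemma 6 therefore applies. By (7.8), the right side of (7.4) is bounded by

$$
Cv^{10}e^{-Nd/2}\int_{-\infty}^\infty\frac{dt}{|\zeta|\,|1+\zeta|^{10}}\le Cv^{10}e^{-Nd/2}\,\big(1+\ln(1/d)\big).
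$$

Since $1+\ln(1/d)\le C\delta^{-2}$, this proves (7.6).

(ii) For large $N$ we have $\delta\le\delta_1$. Moreover $d=(\ln N)^{-1/3}\exp[-(\ln N)^{2/3}]=N^{-o(1)}$. The claim follows from (7.6).

(iii) Here $b=2w$. Put $B=8/\varepsilon$ and $\beta=w-\ln(Bw)$. For large $w$ we have $b/4\le\beta\le b/2$. On the half-plane $\operatorname{Re}\zeta\ge-\beta$,

$$
e^{-\operatorname{Re}(w+\psi)}\le\frac{\min(2,\,b/|t|)}{Bw},\qquad1+|\operatorname{Im}\psi|\le2.6+|t| .
$$

The product is at most $(5.2+2w)/(Bw)<\varepsilon$. Thus Lemma 6 applies with the domain $\mathcal D_\varepsilon$.

Since $e^{-\beta}=Bvw$, the right side of (7.4) is bounded by

$$
C(Bvw)^N(Bw)^{-10}\int_{-\infty}^\infty\frac{\min(2,b/|t|)^{10}}{\beta}\,dt\le C\,v^{10}(Bvw)^{N-10}.
$$

Q.E.D.

Theorem 2 shows that the PN coefficients contain all the information in the exact fluxes, including their values inside the innermost stable circular orbit. No term invisible to the PN expansion has to be added. The bound (7.7) has the same order in $v$ as the remainder in Theorem 1(i), but it holds uniformly in $N$. The angular momentum fluxes are recovered as well, since they equal $F/\Omega$.

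We end with the limits of the result. The constants have not been computed, and the rate proved in (7.6) is slow when $\delta$ is small. We therefore make no claim that these weights outperform the resummations of [11–14] at presently available orders. The proof also does not cover $|a|=1$, or eccentric and inclined orbits.

## Appendix A. The conserved current

Let $D=d/dr-iK/\Delta$. For real parameters, the Teukolsky–Starobinsky identities [19, 20] state the following. If $R$ solves the radial equation, then so does $\tilde R=\overline{\Delta^2D^4R}$, and

$$
\Delta^2\bar D^4\Delta^2D^4R=\mathcal CR .
$$

Consequently,

$$
\mathcal J=i\Delta^{-1}(R\tilde R'-R'\tilde R)
$$

is independent of $r$. Eliminating higher derivatives with (2.2) gives the bilinear form described in section 2.2. The constancy of $\mathcal J$ is a polynomial identity in $\omega$ and $\lambda$. It therefore persists for complex parameters when bars are replaced by stars.

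For $R^{\rm up}$, the function $\Delta^2D^4R$ is an outgoing solution of the conjugate equation. It behaves as $c_\infty r^{-1+2i\omega}e^{i\omega r}$. Applying $\Delta^2\bar D^4$ gives $16\omega^4c_\infty=\mathcal C$. Hence

$$
\mathcal J[u^{\rm up}]=2\omega c_\infty=\frac{\mathcal C}{8\omega^3}.
$$

Near the horizon, put $X=(r-r_+)^{-iK_+/2\kappa}$. To leading order, $D(\Delta^nX)=2(n\kappa-iK_+)\Delta^{n-1}X$. Thus

$$
\Delta^2D^4R^{\rm in}\simeq16\,iK_+(2\kappa-iK_+)(\kappa^2+K_+^2)\,X .
$$

We also have $\Delta^{-1}[\Delta^2X\bar X'-(\Delta^2X)'\bar X]\to-2(2\kappa-iK_+)$. It follows that

$$
\mathcal J[u^{\rm in}]=-32K_+(K_+^2+\kappa^2)(K_+^2+4\kappa^2).
$$

Inserting these two values in (2.9) reproduces (2.5).

## Appendix B. Progressive paths

We construct the paths used in Lemma 3.

**Turning points.** Let $P=\Delta^2q$. We have $P<0$ on $[1,r_+)$ and $P(\hat r)>0$. Hence $P$ has a zero $r_1\in[r_+,\hat r)$. If $\alpha_0\Omega_0=0$, then $P$ equals $\Delta$ minus a constant, and $r_1$ is its only zero in $[1,\infty)$. This zero is simple.

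If $\alpha_0\Omega_0>0$, there is also a zero $r_2>\hat r$. The quartic $P$ has no cubic term, so

$$
P=-\alpha_0^2\Omega_0^2\,(r-r_1)(r-r_2)\big[r^2+(r_1+r_2)r+\text{const}\big].
$$

The last factor is positive at $r=1$, and hence on $[1,\infty)$. Thus $r_1$ and $r_2$ are simple, and they are the only zeros there.

**Strict monotonicity.** It suffices to find a path that avoids the zeros and poles of $q$, and whose image in the $\xi$-plane is a polygon on which $\operatorname{Re}\xi$ is monotone and not constant. Indeed, replace $\operatorname{Re}\xi$ along the path by a convex combination of itself and its linear interpolation between the endpoints. Give the interpolation a small positive weight. Since $\xi(r)$ is locally invertible, the new polygon lifts to a path with the same endpoints. That path is progressive for $\xi$ or for $-\xi$.

**The loop around the horizon.** Put $\xi=\int_{r_1}^r\sqrt q\,dr$, continued along the upper side of the real axis.

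Suppose first that $r_1>r_+$. The map $\xi$ has the following properties.

- Near $r_1$ it behaves as a positive multiple of $(r-r_1)^{3/2}$. It maps an upper half-neighborhood of $r_1$ onto a neighborhood of the vertex in the sector $0\le\arg\xi\le3\pi/2$.
- It maps the interval $(r_+,r_1)$ onto the negative imaginary axis.
- Near $r_+$ it equals $i\beta_+\ln(r-r_+)$ plus $i$ times a real analytic function, with $\beta_+>0$. Thus $\exp(\xi/i\beta_+)$ is a real local coordinate vanishing at $r_+$.

Choose $T$ large and then $h>0$ small. By these properties, the polygon

$$
\xi(\hat r)\to h\to h+ih\to-h+ih\to-h-iT\to-\pi\beta_+-iT
$$

lifts to a path that passes above $r_1$ and $r_+$. It ends at a real point $r_\times\in(1,r_+)$, and $\operatorname{Re}\xi$ is nonincreasing along it.

If $r_1=r_+$, then $\xi$ behaves as a positive multiple of $(r-r_+)^{1/2}$. In this case the polygon $\xi(\hat r)\to h\to h+ih\to ih$ gives such a path.

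We return from $r_\times$ to $\hat r$ along the complex conjugate path. Since $q(r_\times)<0$, continuation through $r_\times$ gives

$$
\xi(\bar r)-\xi(r_\times)=-\overline{\xi(r)-\xi(r_\times)} .
$$

Hence $\operatorname{Re}\xi$ is also nonincreasing on the way back, and $\sqrt q$ arrives at $\hat r$ with the opposite sign. The resulting loop encircles $r_+$ once and does not encircle $r_-$.

**The path to the wave zone.** Let $\alpha_0\Omega_0>0$, and put $\xi=\int_{r_2}^r\sqrt q\,dr$. Near $r_2$, this is a negative multiple of $(r_2-r)^{3/2}$. It maps an upper half-neighborhood of $r_2$ onto a neighborhood of the vertex in the sector $-\pi/2\le\arg\xi\le\pi$.

On $(r_2,\infty)$ we have $\sqrt q=-i|q|^{1/2}$, which tends to $-i\alpha_0\Omega_0$. This interval is mapped onto the negative imaginary axis.

Choose $T$ large and then $h$ small. The polygon

$$
\xi(\hat r)\to-h\to-h+ih\to h+ih\to h-iT
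$$

has nondecreasing real part. It lifts to a path from $\hat r$ to a point $r_e$ just above the real axis. As $T\to\infty$, we have $\operatorname{Re}r_e\to\infty$ and $i\sqrt{q(r_e)}\to\alpha_0\Omega_0$, as required.
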